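\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\vass}{\textsc{VASS}\xspace}
\newcommand{\bvass}{\textsc{BrVASS}\xspace}
\newcommand{\tvass}{\textsc{BrVASS}$^{=0}$\xspace}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\vv}{\bm{v}}
\newcommand{\uu}{\bm{u}}
\newcommand{\ww}{\bm{w}}
\newcommand{\ee}{\bm{e}}
\newcommand{\vzero}{\bm{0}}
\newcommand{\inc}{\mathrel{{+}{=}}}
\newcommand{\dec}{\mathrel{{-}{=}}}
\newcommand{\Loop}[1]{\mathbf{loop}\,\{#1\}}
\newcommand{\Goto}{\mathbf{goto}\ }
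\newcommand{\Call}{\mathbf{call}\ }
\newcommand{\Split}{\mathbf{split}\ }
\newcommand{\Test}{\mathbf{test}\ }
\newcommand{\Double}{\mathbf{double}}

\title{Reachability for Branching VASS\\ is Non-Elementary in Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the reachability problem for branching VASS with a fixed number of counters. The problem was shown to be decidable in 2026 by Bizi\`ere, Leroux and Sutre. Its published non-elementary lower bounds either make no use of branching, and then need at least eight counters, or need a number of counters that grows with the input. We prove that the problem is TOWER-hard already in dimension~$4$. We also prove that it is NEXPTIME-hard in dimension~$3$, where reachability without branching is PSPACE-complete. Both results hold for updates written in unary.
\end{abstract}

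\section{Introduction}
\label{sec:introduction}

A vector addition system with states (\vass, or $d$-\vass if it has $d$ counters) is a finite automaton whose transitions add integers to counters that must stay nonnegative. A branching \vass (\bvass or $d$-\bvass) may also fork into two processes that divide the contents of the counters between them, so its runs are trees. Branching \vass arise in linear logic~\cite{GrooteGS04}, in logics over data trees~\cite{BojanczykMSS09} and in the analysis of recursively parallel programs~\cite{BouajjaniE13}.

The main algorithmic question for both models is \emph{reachability}. For \vass it is Ackermann-complete~\cite{LerouxS19,CzerwinskiO21,Leroux21}. For \bvass its decidability was established only recently, by Bizi\`ere, Leroux and Sutre~\cite{BiziereLS26}. They point out that the best known lower bound is still the one inherited from \vass. One would therefore like to know how much branching adds to the difficulty of the problem.

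A natural way to measure this is to fix the dimension; see Table~\ref{table:complexity}. In dimension~$1$, branching raises the complexity from NL to PTIME for unary updates~\cite{GollerHLT16}, and from NP to PSPACE for binary updates~\cite{HaaseKOW09,FigueiraLLMS17}. Without branching, the problem is PSPACE-complete in dimension~$2$~\cite{BlondinEFGHLMT21} and, by very recent work, in dimension~$3$~\cite{WangT26,ThreeVASS26}. Czerwi\'nski and Orlikowski~\cite{CzerwinskiO22} proved that it is EXPSPACE-hard in dimension~$6$ and TOWER-hard in dimension~$8$.

\begin{table}[ht]
\centering
\caption{Published bounds for binary updates, and the results of this paper (in bold).}
\label{table:complexity}
\smallskip
\begin{tabular}{c|c|c|}
dimension & \vass & \bvass \\ \hline
$1$ & NP-complete~\cite{HaaseKOW09} & PSPACE-complete~\cite{FigueiraLLMS17} \\ \hline
$2$ & PSPACE-complete~\cite{BlondinEFGHLMT21} & PSPACE-hard, decidable~\cite{BiziereHLS25} \\ \hline
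$3$ & PSPACE-complete~\cite{WangT26,ThreeVASS26} & \textbf{NEXPTIME-hard}, decidable~\cite{BiziereLS26} \\ \hline
$4$ & PSPACE-hard, in $\mathbf{F}_4$~\cite{FuYZ24} & \textbf{TOWER-hard}, decidable~\cite{BiziereLS26} \\ \hline
\end{tabular}
\end{table}

Two earlier lower bounds that rely on branching are closest to ours. Lazi\'c and Schmitz~\cite{LazicS15} proved TOWER-hardness for \bvass, but their construction spends new counters on every level of the tower. Mazowiecki and Pilipczuk~\cite{MazowieckiP19} proved that reachability is EXPTIME-complete for $2$-\bvass whose counters are bounded by a number given in binary. They also noted that in dimension~$1$ branching has the same effect on complexity as alternation, and warned against expecting this in general. We know of no published lower bound above EXPTIME for \bvass of dimension at most~$4$.

\subparagraph*{Our contribution.}
We prove that reachability for $4$-\bvass is TOWER-hard. This halves the number of counters in the published non-elementary lower bound. We also prove that reachability for $3$-\bvass is NEXPTIME-hard. Since $3$-\vass reachability is in PSPACE, in dimension~$3$ branching costs more than alternation, unless EXPTIME equals NEXPTIME. We do not prove matching upper bounds.

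Both proofs start from the controlling counter of Czerwi\'nski and Orlikowski~\cite{CzerwinskiO21}, which simulates a bounded number of zero tests along a run of a \vass. We observe that on trees only the number of tests \emph{on each branch} has to be bounded. One counter can thus verify non-elementarily many tests, and nested subroutines can all reuse the remaining counters. The TOWER bound then follows the plan of~\cite{LazicS15}, in which side branches certify that a counter is at least a tower of twos and these certificates keep a simulation exact. The new part is that three counters suffice for both tasks. For the certificates we use a convexity argument. For the simulation we adapt the cyclic shift of bits from~\cite{MazowieckiP19}.

\subparagraph*{Organisation.}
Section~\ref{sec:preliminaries} contains the definitions and the statements of the results. In Section~\ref{sec:tests} we add restricted zero tests to the model and show how to remove them. The two lower bounds are proved in Sections~\ref{sec:tower} and~\ref{sec:nexp}. Section~\ref{sec:limitations} describes an obstacle to proving the TOWER bound in dimension~$3$ by our method. Section~\ref{sec:conclusion} gives a consequence for the size of runs and some open problems.

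\section{Preliminaries}
\label{sec:preliminaries}

\subparagraph*{Branching VASS model.}
We use the definition from~\cite{MazowieckiP19}. A $d$-\bvass is a tuple $\B=(Q,\Delta_1,\Delta_2,q_0)$ with a finite set of states $Q$, a finite set of \emph{unary transitions} $\Delta_1\subseteq Q\times\Z^d\times Q$, a set of \emph{branching transitions} $\Delta_2\subseteq Q^3$, and a state $q_0\in Q$. A configuration $q(\vv)$ consists of a state $q$ and a vector $\vv\in\N^d$. A \emph{run} is a finite tree labelled with configurations in which every node, say with label $p(\vv)$, is of one of the following kinds.
\begin{itemize}
\item It has one child, labelled $q(\vv+\uu)$ for some $(p,\uu,q)\in\Delta_1$.
\item It has two children, labelled $q_1(\vv_1)$ and $q_2(\vv_2)$, where $(p,q_1,q_2)\in\Delta_2$ and $\vv=\vv_1+\vv_2$.
\item It is a leaf and $p(\vv)=q_0(\vzero)$.
\end{itemize}
We treat the transition used at a node as part of the run. A state $p$ \emph{accepts} $\vv$ if $p(\vv)$ labels the root of some run, and $\Acc(p)$ is the set of vectors that $p$ accepts. In the systems we build, no transition leaves $q_0$, so $\Acc(q_0)=\{\vzero\}$. The unit vector of a counter $c$ is denoted $\ee_c$. From now on, all updates are written in unary.

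\subparagraph*{Programs.}
We describe systems by nondeterministic programs over counters named $x,y,z$. The states are the positions in the program. An instruction such as ``$x\dec1,\ y\inc2$'' is one unary transition. Jumps and nondeterministic choices are unary transitions with update $\vzero$. The instruction $\Loop{P}$ has a state of its own and executes $P$ any number of times, possibly zero.

Branching transitions are written in two ways. The instruction $\Split r_1,r_2$ has children in the states $r_1$ and $r_2$. The instruction $\Call r$ has one child in the state $r$, while the other child continues with the next instruction. For the rest of the program, the effect of $\Call r$ is therefore to subtract an arbitrary vector of $\Acc(r)$, provided that the result is nonnegative.

\begin{example}
\label{ex:double}
Let $\Double$ stand for the program
\[
\Loop{x\dec1,\ y\inc1};\quad \Loop{y\dec1,\ x\inc2}.
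\]
Suppose that initially $x+y=s$. The first loop preserves this sum. The second loop is executed at most $s$ times, and each time it increases the sum by $1$. Hence $x+y\le 2s$ at the end. By executing both loops as long as possible we can go from $(x,y)=(s,0)$ to $(2s,0)$.
\end{example}

\subparagraph*{The reachability problem.}
We prove our lower bounds for the following question: given a system and a state $p$, is $\vzero\in\Acc(p)$? This is a special case of the reachability problem of~\cite{MazowieckiP19}. It is also a special case of the common formulation in which runs are read from the leaves to the root.

Let $T_0=1$ and $T_{k+1}=2^{T_k}$. The class TOWER consists of the problems decidable in time $T_{f(n)}$ for some elementary function $f$. Hardness for this class is defined by elementary many-one reductions, and no TOWER-hard problem can be solved in elementary time~\cite{Schmitz16}.

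\begin{theorem}
\label{thm:tower}
For every $d\ge4$, reachability for $d$-\bvass is TOWER-hard.
\end{theorem}

\begin{theorem}
\label{thm:nexp}
Reachability for $3$-\bvass is NEXPTIME-hard under polynomial-time reductions.
\end{theorem}

Each proof has two steps. In Section~\ref{sec:tests} we define an auxiliary model that lies between $d$-\bvass and $(d+1)$-\bvass. We then prove that this model is TOWER-hard for $d=3$ and NEXPTIME-hard for $d=2$.

\section{Extension of \bvass with acyclic zero tests}
\label{sec:tests}

A \emph{zero test} is a transition $(p,q)_{c=0}$, where $c$ is a counter. It allows a node labelled $p(\vv)$ to have a single child labelled $q(\vv)$, provided that $\vv[c]=0$. In programs we write it as $\Test c$.

The \emph{control graph} of a system has the states as vertices. It has an edge $p\to q$ for every unary transition or test from $p$ to $q$, and edges $p\to q_1$ and $p\to q_2$ for every branching transition $(p,q_1,q_2)$. A $d$-\tvass is a $d$-\bvass with zero tests, none of which lies on a directed cycle of the control graph.

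This condition allows a loop to call a subroutine that contains tests, because no edge leads from the subroutine back to the loop. So the number of tests in a run is not bounded in terms of the system. Still, one extra counter can verify all of them.

\begin{lemma}
\label{lem:tests}
Fix $d$. Given a $d$-\tvass $\B$ and its state $p$, one can compute in polynomial time a $(d+1)$-\bvass $\B'$ and its state $p'$ such that $\vzero\in\Acc(p)$ if and only if $\vzero\in\Acc(p')$.
\end{lemma}

\begin{proof}
Let $m$ be the number of test transitions of $\B$. Each of them occurs at most once on any branch of a run. The states of $\B'$ are a new leaf state $q_0'$ and the pairs $(q,\ww)$ with $q\in Q$ and $\ww\in\{0,\ldots,m\}^d$. The entry $\ww[c]$ counts the tests of $c$ made above the current node. For every $\ww$ we add the following transitions, where $\ww\cdot\uu$ is the scalar product:
\begin{itemize}
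\item $\big((q,\ww),\,(\uu,\ww\cdot\uu),\,(r,\ww)\big)$ for every unary transition $(q,\uu,r)$;
\item $\big((q,\ww),\,(r_1,\ww),\,(r_2,\ww)\big)$ for every branching transition $(q,r_1,r_2)$;
\item $\big((q,\ww),\,\vzero,\,(r,\ww+\ee_c)\big)$ for every test $(q,r)_{c=0}$, if $\ww[c]<m$;
\item $\big((q_0,\ww),\,\vzero,\,q_0'\big)$.
\end{itemize}
Let $p'=(p,\vzero)$. As $d$ is fixed, the number of states and all updates are polynomially bounded.

Consider a run of $\B$ from $p(\vzero)$. Replace each label $q(\vv)$ by $(q,\ww)(\vv,\ww\cdot\vv)$, where $\ww$ counts the tests above the node, and give every leaf a child labelled $q_0'(\vzero)$. The new counter is nonnegative, and by linearity it changes correctly at unary and branching transitions. At a test of $c$ we have $\vv[c]=0$, so $(\ww+\ee_c)\cdot\vv=\ww\cdot\vv$. We thus obtain a run of $\B'$ from $p'(\vzero)$.

Conversely, consider a run of $\B'$ from $p'(\vzero)$. Define the \emph{excess} of a node labelled $(q,\ww)(\vv,t)$ as $t-\ww\cdot\vv$. At transitions of the first two kinds, the excess of a node is the sum of the excesses of its children. At a transition that replaces a test of $c$, the excess of the node is the excess of its child plus the \emph{tested value} $\vv[c]$. At a transition of the last kind, the excess is $0$, since all counters are zero. By induction, the excess of the root is the sum of all tested values in the run.

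The root has excess $0$ and the tested values are nonnegative, so all of them are $0$. Removing the leaves, the last counter and the components $\ww$ therefore gives a run of $\B$ from $p(\vzero)$.
\end{proof}

\section{Tower-hardness}
\label{sec:tower}

In this section we prove the following result. By Lemma~\ref{lem:tests}, it implies Theorem~\ref{thm:tower}.

\begin{theorem}
\label{thm:tower-tests}
Reachability for $3$-\tvass is TOWER-hard.
\end{theorem}

We first prove two lemmas. One gives a subroutine that consumes at least $T_k$ from a counter, and the other gives a program that produces at most $T_k$. We then define the problem from which we reduce.

\begin{lemma}
\label{lem:atleast}
For every $k$ one can construct a $3$-\tvass of size $O(k+1)$ with states $r_{k,x},r_{k,y},r_{k,z}$ such that for each counter $c$,
\[
T_k\,\ee_c\ \in\ \Acc(r_{k,c})\ \subseteq\ \{t\,\ee_c : t\ge T_k\}.
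\]
\end{lemma}

\begin{proof}
We use induction on $k$. The program of $r_{0,c}$ is ``$c\dec1;\ \Goto q_0$'', and it accepts only $\ee_c$.

Suppose that the states $r_{k,c}$ have been built, and write $T=T_k$. We define $r_{k+1,z}$ using an auxiliary state $g$. The states $r_{k+1,x}$ and $r_{k+1,y}$ are obtained by renaming the counters, each with its own copy of $g$.
\[
\begin{array}{rll}
r_{k+1,z}\colon & \multicolumn{2}{l}{\Test x;\ \ \Test y;\ \ \Goto g}\\[3pt]
g\colon & \mathbf{either} & z\dec1;\ \ \Goto r_{k,x}\\
 & \mathbf{or} & x\inc1;\ \ \Double;\ \ \Split g,g
\end{array}
\]
No path of the control graph leads from $g$ back to the two new tests, so they lie on no cycle.

\begin{claim}
\label{cl:complete}
The state $g$ accepts $(i,0,2^{T-i})$ for all $0\le i\le T$.
\end{claim}

\begin{proof}
We use downward induction on $i$. For $i=T$ take the first option, which leads to $r_{k,x}(T,0,0)$. For $i<T$ take the second option, reach $(2i+2,0,2^{T-i})$ and split it into two copies of $(i+1,0,2^{T-i-1})$.
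\end{proof}

A run need not double exactly or split evenly. By convexity, neither deviation lowers the value of $z$ that it needs.

\begin{claim}
\label{cl:sound}
If $g$ accepts $(x,y,z)$, then $z\ge 2^{T-x-y}$.
\end{claim}

\begin{proof}
We use induction on the size of the run; note that the exponent may be negative. Put $s=x+y$. If the run takes the first option, then $(x,y,z-1)\in\Acc(r_{k,x})$. Hence $z=1$ and $s\ge T$, and the inequality holds.

Otherwise, let $(x_1,y_1,z_1)$ and $(x_2,y_2,z_2)$ be the vectors after the split, and put $s_i=x_i+y_i$. By Example~\ref{ex:double} we have $s_1+s_2\le 2s+2$. The induction hypothesis and the inequality between the arithmetic and geometric means give
\[
z=z_1+z_2\ \ge\ 2^{T-s_1}+2^{T-s_2}\ \ge\ 2\cdot 2^{T-(s_1+s_2)/2}\ \ge\ 2^{T-s}.\qedhere
\]
\end{proof}

Because of its tests, $r_{k+1,z}$ accepts only vectors of the form $(0,0,t)$. Claim~\ref{cl:sound} shows that $t\ge2^T=T_{k+1}$, and Claim~\ref{cl:complete} shows that $t=T_{k+1}$ is possible. Each level adds a constant number of states and transitions.
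\end{proof}

The second lemma iterates the weak exponentiation of Hopcroft and Pansiot~\cite{HopcroftP79}.

\begin{lemma}
\label{lem:atmost}
For every $k$ one can construct a program $G_k$ of size $O(k+1)$, with no branching and no test inside a loop, that has the following property. Started from $\vzero$, it can end with $(T_k,0,0)$, and it can end only with vectors $(t,0,0)$ where $t\le T_k$.
\end{lemma}

\begin{proof}
Let $G_0$ be ``$x\inc1$'', and let $G_{k+1}$ be
\[
G_k;\ \ \Loop{x\dec1,\ z\inc1};\ \ \Test x;\ \ x\inc1;\ \ \Loop{z\dec1;\ \Double};\ \ \Test y;\ \ \Test z.
\]
If $G_k$ ends with $(t,0,0)$, then the last loop starts from $(1,0,t)$ and must be executed exactly $t$ times. By Example~\ref{ex:double}, the final value of $x$ is at most $2^t$, and it can be equal to $2^t$.
\end{proof}

We now turn to the source of the reduction. A \emph{shift machine} has a finite set of states $S$, an initial state $s_0$, a final state $s_f$, and a set of transitions $(s,a,b,s')$, where $s,s'\in S$ and $a,b\in\{0,1\}$. Its configurations consist of a state and a nonempty word over $\{0,1\}$. The transition $(s,a,b,s')$ leads from $(s,aw)$ to $(s',wb)$, so the length of the word never changes. The machine \emph{accepts with length $L$} if it can reach the state $s_f$ from $(s_0,0^L)$.

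\begin{lemma}
\label{lem:shift}
Given a shift machine and a number $k$ in unary, it is TOWER-hard to decide whether the machine accepts with length $T_k$.
\end{lemma}

\begin{proof}
This is the standard simulation of a tape by a queue. Fix a language in TOWER. It is decided by a one-tape Turing machine that, on inputs of length $n$, uses only the first $T_{f(n)}>n$ cells, where $f$ is elementary. We write its configurations on $m$ cells as words of length $m$ over an alphabet $\Gamma$ that contains the blank $\square$. The successor relation on such words is recognised by a nondeterministic letter-to-letter transducer that does not depend on $m$. For an input $u$ of length $n$, another such transducer, of size $O(n+1)$, rewrites $\square^m$ into the initial configuration.

Consider first a shift machine over the alphabet $\Gamma\cup\{\#\}$, started on $\square^{m+1}$. Its first step produces $\square^m\#$. It then works in rounds. In a round it runs a transducer on the letters that it removes, and appends the output letters. When it removes $\#$, it checks that the transducer accepts and appends $\#$. The first round writes the initial configuration, and each later round writes the successor of the current one. The machine enters $s_f$ after a round that has written an accepting configuration. For every $m\ge T_{f(n)}$, it can reach $s_f$ if and only if $u$ is in the language.

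Now encode the letters by distinct bit strings of length $\ell$, where $\ell$ is a power of two and $\square$ is encoded by $0^\ell$. Replace every transition by a path of $\ell$ transitions on bits. Choose $k=f(n)+O(1)$ such that $T_k\ge\ell\,(T_{f(n)}+1)$. Since $T_k$ is a power of two, it equals $\ell(m+1)$ for some $m\ge T_{f(n)}$, as needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower-tests}]
Take a shift machine and a number $k$. Put $L=T_k$ and $M=2^L=T_{k+1}$. We build, in polynomial time, a $3$-\tvass with a state $p$ that accepts $\vzero$ if and only if the machine accepts with length $L$. It contains the system of Lemma~\ref{lem:atleast} for $k+1$, and we abbreviate $r_{k+1,c}$ to $r_c$. Thus $\Call r_c$ changes only the counter $c$, subtracts at least $M$ from it, and can subtract exactly $M$ whenever $c\ge M$.

For $w\in\{0,1\}^L$, let $\val(w)$ be the number with binary expansion $w$, the first bit being the most significant. We store $\val(w)$ in one counter and $M-1-\val(w)$ in another. The roles of the counters change in every step. So we have a \emph{main state} $[s,\alpha,\beta,\gamma]$ for every $s\in S$ and every ordering $(\alpha,\beta,\gamma)$ of the counters $x,y,z$. A configuration with this state \emph{represents} $(s,w)$ if
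\[
\alpha=\val(w),\qquad \beta=M-1-\val(w),\qquad \gamma=0.
\]

The program of $p$ is
\begin{equation}
\label{eq:start}
G_{k+1};\ \ x\dec1;\ \ \Goto [s_0,y,x,z].
\end{equation}
For every transition $(s,a,b,s')$, the state $[s,\alpha,\beta,\gamma]$ has the following option. The cases are resolved when the system is built, since $a$ and $b$ are constants.
\begin{equation}
\label{eq:step}
\begin{array}{l}
\Loop{\alpha\dec1,\ \gamma\inc2};\\
\Loop{\beta\dec1,\ \alpha\inc2};\\
\gamma\inc b,\ \alpha\inc 1-b;\\
\Call r_\gamma\ \text{ if }a=1,\qquad \Call r_\alpha\ \text{ if }a=0;\\
\Goto [s',\gamma,\alpha,\beta].
\end{array}
\end{equation}
Finally, every state $[s_f,\alpha,\beta,\gamma]$ has the option
\begin{equation}
\label{eq:end}
\Loop{\alpha\dec1,\ \beta\inc1};\ \ \beta\inc1;\ \ \Goto r_\beta.
\end{equation}
All tests belong to $G_{k+1}$ or to the system of Lemma~\ref{lem:atleast}. No edge of the control graph enters the former or leaves the latter, so no test lies on a cycle.

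Call an execution of~\eqref{eq:step} \emph{exact} if both loops are executed as long as possible and the call subtracts exactly $M$.

\begin{claim}
\label{cl:exact}
From a configuration representing $(s,w)$, the option for $(s,a,b,s')$ has an exact execution if and only if $w=aw'$ for some $w'$. The resulting configuration represents $(s',w'b)$.
\end{claim}

\begin{proof}
Put $v=2\val(w)+b$. Just before the call, an exact execution has $\gamma=v$, $\alpha=2M-1-v$ and $\beta=0$. We can subtract $M$ from $\gamma$ if and only if $v\ge M$, that is, if and only if $w$ starts with $1$. We can subtract $M$ from $\alpha$ if and only if $v\le M-1$, that is, if and only if $w$ starts with $0$. In both cases we end with $\gamma=v-aM=\val(w'b)$ and $\alpha=M-1-\gamma$.
\end{proof}

Suppose that the machine accepts with length $L$. In~\eqref{eq:start} we let $G_{k+1}$ produce $(M,0,0)$, which leads to a configuration representing $(s_0,0^L)$. By Claim~\ref{cl:exact} we can follow the accepting computation. We then use~\eqref{eq:end} to reach $r_\beta(M\ee_\beta)$, which is the root of a run. Hence $p$ accepts $\vzero$.

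For the converse, consider any run from $p(\vzero)$. Apart from the subtrees created by calls, it executes~\eqref{eq:start}, then~\eqref{eq:step} some number of times, and then~\eqref{eq:end}. Define the \emph{deficit} of a configuration with a main state as $M-1-(x+y+z)$.

\begin{claim}
\label{cl:deficit}
All deficits in the run are $0$, and all executions of~\eqref{eq:step} are exact.
\end{claim}

\begin{proof}
Consider an execution of~\eqref{eq:step} that starts with values $\alpha_0,\beta_0,\gamma_0$, whose sum is $\sigma$. Suppose that the loops are executed $i\le\alpha_0$ and $j\le\beta_0$ times and that the call subtracts $t\ge M$. The sum of the counters becomes $\sigma+i+j+1-t$. So the deficits $D=M-1-\sigma$ before the execution and $D'$ after it satisfy
\begin{equation}
\label{eq:deficit}
D'=2D+(\alpha_0-i)+(\beta_0-j)+\gamma_0+(t-M).
\end{equation}
The last four terms are nonnegative. The first deficit in the run is nonnegative by Lemma~\ref{lem:atmost}, so by~\eqref{eq:deficit} the deficits are nonnegative and never decrease. On the other hand, \eqref{eq:end} increases the sum of the counters by exactly $1$ and then enters $r_\beta$, which accepts only vectors of sum at least $M$. So the last deficit is at most $0$. Hence all deficits are $0$, and every term in~\eqref{eq:deficit} vanishes.
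\end{proof}

As the first deficit is $0$, the first configuration with a main state represents $(s_0,0^L)$. By Claims~\ref{cl:exact} and~\ref{cl:deficit}, the configurations with main states represent a computation of the shift machine, and this computation ends in $s_f$. The theorem now follows from Lemma~\ref{lem:shift}.
\end{proof}

\section{Nexptime-hardness}
\label{sec:nexp}

With two counters we no longer exponentiate, but we can still square. This gives numbers with exponentially many digits, which is enough for the next result. By Lemma~\ref{lem:tests}, it implies Theorem~\ref{thm:nexp}.

\begin{theorem}
\label{thm:nexp-tests}
Reachability for $2$-\tvass is NEXPTIME-hard.
\end{theorem}

We use a restricted form of the circuits over sets of natural numbers studied by McKenzie and Wagner~\cite{McKenzieW07}. A \emph{circuit} is a finite sequence of gates, each of which computes a subset of $\N$. A gate computes $\{0\}$, $\{1\}$, or one of
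\[
X\cup Y,\qquad X+Y=\{m+n: m\in X,\ n\in Y\},\qquad K\cdot X=\{Kn:n\in X\},
\]
where $X$, $Y$ and the singleton $\{K\}$ are computed by earlier gates. To make sure that the last of these is a singleton, we require that it is computed without unions. We identify a gate with the set it computes.

\begin{lemma}
\label{lem:circuit}
For every circuit one can construct a $2$-\tvass of linear size that has, for each gate $X$ and each counter $c\in\{x,y\}$, a state $p_{X,c}$ with $\Acc(p_{X,c})=\{n\,\ee_c:n\in X\}$.
\end{lemma}

\begin{proof}
We give the programs for $c=x$; for $c=y$ the counters are exchanged.
\[
\begin{array}{rl}
p_{\{0\},x}\colon & \Goto q_0\\
p_{\{1\},x}\colon & x\dec1;\ \ \Goto q_0\\
p_{X\cup Y,x}\colon & \mathbf{either}\ \ \Goto p_{X,x}\ \ \mathbf{or}\ \ \Goto p_{Y,x}\\
p_{X+Y,x}\colon & \Split p_{X,x},\,p_{Y,x}\\
p_{K\cdot X,x}\colon & \Test y;\ \ \Loop{\Call p_{\{K\},x};\ y\inc1};\ \ \Goto p_{X,y}
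\end{array}
\]
The programs refer only to earlier gates, and no test is inside a loop. So no test lies on a cycle.

Correctness follows by induction on the gates, and only the last case needs an argument. The test forces the vector to be of the form $(n,0)$. Every call subtracts exactly $(K,0)$, so after $i$ iterations the vector is $(n-Ki,i)$. The state $p_{X,y}$ accepts it if and only if $n=Ki$ and $i\in X$.
\end{proof}

We reduce from a tiling problem. A \emph{tile} is a quadruple $(n,e,s,w)\in\{0,\ldots,C\}^4$ that lists the colours of its north, east, south and west sides. The input is a nonempty set of tiles $\Theta$, with $C\ge1$ in unary, and a number $h$ in unary. Let $N=2^h$. The question is whether tiles from $\Theta$ can be placed in the cells of the $N\times N$ grid so that adjacent sides have the same colour and all sides on the border have colour $0$. This problem is NEXPTIME-complete; see~\cite{Furer84,Boas97}.\footnote{The boundary conditions vary in the literature. In our version, the usual encoding of a Turing machine uses only nonzero colours, except that the tiles with north colour $0$ spell the initial configuration, those with south colour $0$ check acceptance, and those with west or east colour $0$ mark the ends of the tape.}

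\begin{proof}[Proof of Theorem~\ref{thm:nexp-tests}]
As in the classical reductions to subset sum, we turn every constraint into one digit of a number. We work in base $B=2C+1$. Let $(i,j)$ be the cell in row $i$ and column $j$, counted from $0$ starting at the north-west corner, and put $\pi(i,j)=4Ni+2j$. The west, north, east and south sides of this cell get the digit positions
\[
\pi(i,j),\qquad \pi(i,j)+1,\qquad \pi(i,j+1),\qquad \pi(i+1,j)+1,
\]
respectively. The map $\pi$ is injective on $\{0,\ldots,N\}^2$ and has even values. So two sides get the same position exactly when they are the same edge of the grid.

For a tile $\theta=(n,e,s,w)$, and for an assignment $\tau$ of tiles to the cells, define
\[
\nu(\theta)=(C-w)+(C-n)B+eB^2+sB^{4N+1},
\qquad
\nu(\tau)=\sum_{0\le i,j<N}B^{\pi(i,j)}\,\nu\big(\tau(i,j)\big).
\]
In $\nu(\tau)$ every position receives at most two contributions, each at most $C$, so there are no carries. The digit of an inner edge is $C$ if and only if the two colours on it agree. The digit of an edge on the west or north border is $C$ if and only if its colour is $0$. The digit of an edge on the east or south border is $0$ if and only if its colour is $0$.

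Let $\tau_0$ assign to every cell the tile $\theta_0=(0,0,0,0)$, which need not belong to $\Theta$. By the above, $\tau$ is a correct tiling if and only if $\nu(\tau)=\nu(\tau_0)$. So a tiling exists if and only if the sets
\[
U=\{\nu(\tau):\tau\text{ uses only tiles from }\Theta\}\qquad\text{and}\qquad V=\{\nu(\tau_0)\}
\]
intersect.

We now compute $U$ and $V$ by a circuit of polynomial size. The numbers up to $B$ are obtained by addition, and the numbers $B^{2^l}$ for $l\le 2h+2$ by repeated squaring. From these we obtain $\{\nu(\theta_0)\}$ and $W=\{\nu(\theta):\theta\in\Theta\}$. Given a gate $X$ and $K\in\{B^2,B^{4N}\}$, let
\[
X_0=X,\qquad X_{l+1}=X_l+K^{2^l}\cdot X_l\quad\text{for }0\le l<h.
\]
Then $X_h$ is the set of all sums $\sum_{j<N}K^jn_j$ with $n_0,\ldots,n_{N-1}\in X$. Applying this to $W$ with $K=B^2$, and to the result with $K=B^{4N}$, gives $U$. Starting from $\{\nu(\theta_0)\}$ instead of $W$ gives $V$.

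Take the system of Lemma~\ref{lem:circuit} for this circuit, and add a state $p$ with the program
\[
\Loop{x\inc1,\ y\inc1};\ \ \Split p_{U,x},\,p_{V,y}.
\]
Then $p$ accepts $\vzero$ if and only if $U\cap V\neq\emptyset$.
\end{proof}

\section{Limitations of \bvass without tests}
\label{sec:limitations}

The fourth counter in Theorem~\ref{thm:tower} serves only to verify the tests. One might therefore try to reach dimension~$3$ by proving Lemma~\ref{lem:atleast} without tests. This is impossible in any fixed dimension. The reason is the Rackoff-style bound of Demri, Jurdzi\'nski, Lachish and Lazi\'c~\cite{DemriJLL13}. We include a short proof of the form of their bound that is relevant here.

\begin{proposition}
\label{prop:small}
For every $d$ there is a polynomial $P$ with the following property. If a $d$-\bvass has at most $n$ states and all entries of its updates have absolute value at most $n$, then every nonempty set $\Acc(q)$ contains a vector with entries at most $2^{P(n)}$.
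\end{proposition}

\begin{proof}
Put $H_d=n$, and for $j=d-1,\ldots,0$ put $K_j=nH_{j+1}$ and $H_j=H_{j+1}+n2^dK_j^d$. All these numbers are polynomial in $n$. We \emph{saturate} a vector over $\N\cup\{\omega\}$ as follows: as long as it has exactly $j<d$ entries $\omega$ and some finite entry is at least $K_j$, we replace the first such entry by $\omega$. There are at most $H_j$ pairs of a state and a saturated vector with at least $j$ entries $\omega$.

An \emph{abstract run} is a tree of transitions as in a run, with leaves labelled $q_0(\vzero)$. The vector of an inner node is computed from its children, by subtracting the update or by adding the two vectors, and is then saturated. Here $\omega$ absorbs addition and subtraction, and finite entries must be nonnegative. Every run gives an abstract run with the same transitions, because the finite entries are the true counter values.

Take a smallest abstract run whose root has state $q$. No label repeats on a branch, so every branch has at most $H_0$ nodes. Recompute its vectors over $\Z$ without saturating. We show, by induction from the leaves, that they are nonnegative. The finite entries do not change. An entry $\omega$ at a node $a$ was introduced at some node $b$ in the subtree of $a$, where it replaced a value of at least $K_j$ in a vector with $j$ entries $\omega$. All labels on the path from $b$ to $a$ have at least $j+1$ entries $\omega$, so this path has at most $H_{j+1}$ nodes. Each step up the path subtracts at most $n$ or adds a nonnegative number. The value at $a$ is therefore at least $K_j-nH_{j+1}=0$.

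We have obtained a run with fewer than $2^{H_0}$ nodes. The entries at its root are at most $n2^{H_0}$.
\end{proof}

In particular, once its tests have been replaced as in Lemma~\ref{lem:tests}, the state $r_{k,c}$ does accept small vectors. These are excluded only by the requirement that the fourth counter is zero at the root.

\section{Conclusion}
\label{sec:conclusion}

We have shown that reachability for branching \vass is NEXPTIME-hard in dimension~$3$ and TOWER-hard in dimension~$4$. In dimension~$3$ this separates \bvass from \vass, assuming that PSPACE differs from NEXPTIME. For the values that occur in runs, the separation needs no assumption. Every positive instance of $3$-\vass reachability has a run whose counter values are at most exponential in the size of the instance~\cite[Theorem~1]{WangT26}. With branching this fails.

\begin{proposition}
\label{prop:large}
For every $k$ there is a $3$-\bvass of size polynomial in $k$, with a state $p$ that accepts $\vzero$, such that every run from $p(\vzero)$ contains a counter value of at least $2^{2^k}$. In dimension~$4$ the same holds with $T_k$ in place of $2^{2^k}$.
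\end{proposition}

\begin{proof}
Consider the program ``$\Loop{x\inc1};\ \Goto r$''. For the first statement, let $r$ be the state $p_{X,x}$ of Lemma~\ref{lem:circuit}, where $X=\{2^{2^k}\}$ is computed by repeated squaring. For the second, let $r$ be the state $r_{k,x}$ of Lemma~\ref{lem:atleast}. In both cases the program accepts $\vzero$, and every run enters $r$ with $x$ at least as large as claimed. Now apply Lemma~\ref{lem:tests}. By its proof, every run of the new system from the zero vector projects to a run of the old one, with the same values of the original counters.
\end{proof}

We leave open whether our bounds are tight. The main question is whether reachability for $3$-\bvass is elementary, in which case four would be exactly the number of counters needed for non-elementary complexity. We also do not know whether reachability for $4$-\bvass belongs to TOWER.

\end{document}
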